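\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\usepackage[margin=2.6cm]{geometry}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{defi}[theo]{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newtheorem*{notation}{Notations}
\newtheorem{example}{Example}[section]

\newcommand{\K}{\mathbb{K}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathcal{H}}
\newcommand{\id}{\mathrm{Id}}
\newcommand{\Tor}{\mathrm{Tor}}
\newcommand{\Ker}{\mathrm{Ker}}
\newcommand{\tl}{\triangleleft}
\newcommand{\com}{\mathrm{com}}
\newcommand{\res}{\mathrm{res}}

\title{Freeness theorems for typed rooted trees\\ with arbitrary compatibilities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\tableofcontents

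\begin{abstract}
Foissy proved that, in characteristic zero, typed decorated rooted trees form a free pre-Lie algebra
for each nonzero combination of their grafting products, so that typed Connes-Kreimer Hopf algebras
are isomorphic to non-typed ones. In these trees, the branches born from a vertex commute.
We replace commutativity by an arbitrary system of Lie relations, and we work over any field.
The resulting varieties include multiple, linearly compatible, family and restricted pre-Lie algebras.
We describe their free algebras by trees and extend Foissy's theorem from one product to a whole subspace of products.
We then determine when all subalgebras of these free algebras are free.
For the usual grafting, this always holds in characteristic zero. In characteristic $p$, it holds if, and only if,
an explicit algebra of constants is free: it fails for pre-Lie algebras and holds for restricted ones.
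We also settle this question for all of Foissy's generalized pre-Lie algebras with finitely many types.
\end{abstract}

\section*{Introduction}

Rooted trees with typed edges underlie the renormalisation of stochastic PDEs by Bruned, Hairer and Zambotti \cite{BHZ}.
Foissy showed in \cite{Foissy1} that they carry grafting products $\bullet_a$, indexed by a vector space $V$ of types,
for which all the expressions
\[P_{a,b}(x,y,z)=(x\bullet_a y)\bullet_b z-x\bullet_a(y\bullet_b z)-(x\bullet_b z)\bullet_a y+x\bullet_b(z\bullet_a y)\]
vanish. Extending a theorem of Chapoton and Livernet \cite{CL}, he proved that these trees span the free algebras
of this kind, called multiple pre-Lie algebras. His main structure theorem states that, in characteristic zero,
they form a free pre-Lie algebra for each product $\bullet_\lambda$ with $\lambda\neq 0$ \cite[Corollary 3.2]{Foissy1}.
Dually, the typed Connes-Kreimer Hopf algebra is isomorphic to a non-typed one \cite[Proposition 4.7]{Foissy1}.

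This theorem was later extended to $\Phi$-prelie algebras \cite[Proposition 2.10]{Foissy2}, where a map $\Phi$ modifies
the types during a grafting; they include the family pre-Lie algebras of \cite{MZ}.
Dotsenko and Foissy \cite{DF} proved parallel results for trees enriched by a Hopf cooperad.
In another direction, Dotsenko and Umirbaev \cite{DU} proved that pre-Lie algebras form a \emph{Nielsen-Schreier variety},
which means that every subalgebra of a free algebra is free. All these results assume characteristic zero,
and \cite{DU} leaves open the development of methods for positive characteristic.

The condition $P_{a,b}=0$ is stronger than the statement of Foissy's theorem requires. Indeed, all the products
$\bullet_\lambda$ are pre-Lie as soon as $P_{a,a}=0$ for all $a\in V$; such products are called linearly compatible
\cite{Strohmayer}. We show here that no particular compatibility is needed.
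Let $y\delta_a$ stand for a branch $y$ attached by an edge of type $a$. In any algebra with products $\bullet_a$,
a word $w$ in such letters acts on an element $x$ by a corolla operation $x\tl w$. For example,
\begin{align*}
x\tl y\delta_a&=x\bullet_a y,& x\tl (y\delta_a\, z\delta_b)&=(x\bullet_a y)\bullet_b z-x\bullet_a(y\bullet_b z),
\end{align*}
so that $P_{a,b}(x,y,z)=x\tl [y\delta_a,z\delta_b]$. We choose any natural biideal $J$ of words, for instance the one
generated by any set of multilinear Lie polynomials, and we call \emph{$J$-algebras} the algebras such that $x\tl J=0$.
We also allow a twist $\Phi$ as in \cite{Foissy2}; the usual grafting is the case $\Phi=\id$.
Over any field, we obtain the following results.
\begin{enumerate}
\item Free $J$-algebras are spanned by typed decorated trees, in which the branches at each vertex are subject
to $J$ and to nothing else (Theorem \ref{theo:free}).
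\item For any subspace $U\subseteq V$ stable under $\Phi$, a free $J$-algebra stays free when only the products
$\bullet_u$, $u\in U$, are kept, and we give generators (Theorem \ref{theo:restriction}).
If $J$ is generated by Lie polynomials, it is therefore a free pre-Lie algebra for each nonzero pre-Lie product
$\bullet_\lambda$ of the variety, and in characteristic zero the associated Hopf algebra is a non-typed one
(Corollary \ref{cor:prelie}). This contains the freeness theorems of \cite{Foissy1,Foissy2}, and it covers
linearly compatible products.
\item If $\Phi=\id$, or more generally if $\Phi$ is nondegenerate, $J$-algebras form a Nielsen-Schreier variety
if, and only if, the constants of the algebra of words modulo $J$ form a free associative algebra
(Theorem \ref{theo:constants}). In characteristic zero this always holds. In characteristic $p$ it fails
for pre-Lie algebras and holds for restricted pre-Lie algebras (Corollary \ref{cor:char}).
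\item If $V$ is nonzero and finite-dimensional and $\Phi$ is any twist, $\Phi$-prelie algebras form a Nielsen-Schreier
variety if, and only if, the characteristic is zero and $\Ker(\Phi)$ meets its flip trivially
(Theorem \ref{theo:degenerate}).
\end{enumerate}
For the remaining degenerate twists, we only have the less explicit criterion of Theorem \ref{theo:NS}.

We use neither Livernet's rigidity theorem \cite{Livernet}, on which \cite{Foissy1} relies, nor the Gr\"obner bases
of \cite{DU}. Our starting point is that a free pre-Lie algebra is a free module over its enveloping algebra \cite{CL}.
We build an analogous Hopf algebra for $J$-algebras and reduce each question to a question on its modules.
The passage from the freeness of an enveloping algebra to the freeness of subalgebras follows an idea of
Umirbaev \cite{Umirbaev}.

The first section defines $J$-algebras and constructs the free ones. The second section treats the restriction
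of the products. The third section is devoted to subalgebras.

\begin{notation}\begin{itemize}
\item $\K$ is a field of arbitrary characteristic, $V$ is a nonzero vector space, and $\tau$ is the flip of $V\otimes V$.
\item The product of a tensor algebra $T(Y)$ is called concatenation, and its coproduct $\Delta$ makes $Y$ primitive.
We write $\Delta(w)=\sum w^{(1)}\otimes w^{(2)}$. The counit is $\varepsilon$, and $R^+$ is the augmentation ideal of $R$.
\item The number of letters of a word is its \emph{length}. The word \emph{graded} refers to a second grading,
the \emph{weight}, which is positive on letters. No signs occur.
\item Modules are right modules, unless otherwise stated.
\end{itemize}\end{notation}

\section{Typed trees with relations}

\subsection{Definition}

\begin{defi}
A twist is a linear map $\Phi:V\otimes V\longrightarrow V\otimes V$ such that, on $V^{\otimes 3}$,
\begin{align}
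\label{eq:twist} \Phi_{12}\Phi_{23}&=\Phi_{23}\Phi_{13}\Phi_{12},&\Phi_{12}\Phi_{13}&=\Phi_{13}\Phi_{12}.
\end{align}
We write $\Phi(a\otimes b)=\sum a'\otimes b'$.
\end{defi}

These equations say that $\Phi\tau$ is an $\ell$CEDS in the sense of \cite{Foissy2}.
We fix a twist $\Phi$. The case $\Phi=\id$ suffices for a first reading.

\begin{notation} Let $X$ be a vector space. We put $\widehat X=X\otimes V$, and we call \emph{letters} its elements
$x\delta_a=x\otimes a$.
\begin{itemize}
\item For $b\in V$ and a linear map $f:\widehat X\longrightarrow X$, we denote by $d_{f,b}$ the derivation of
$T(\widehat X)$ sending $x\delta_a$ to $\sum f(x\delta_{b'})\delta_{a'}$. It is also a coderivation.
\item We denote by $\widetilde\Phi$ the endomorphism of $V\otimes T(\widehat X)$ which acts on the types of
$V\otimes \widehat X^{\otimes n}$, numbered from $0$ to $n$, by $\Phi^{(n)}=\Phi_{0n}\cdots\Phi_{01}$.
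These $n$ factors commute, by (\ref{eq:twist}).
\end{itemize}\end{notation}

\begin{defi}
A system of relations $J$ assigns to each vector space $X$ a subspace $J(X)$ of $T(\widehat X)$, such that:
\begin{itemize}
\item[(J1)] $J(X)$ is a biideal, homogeneous for the length, and zero in lengths $0$ and $1$.
\item[(J2)] Any linear map $X\longrightarrow Y$ sends $J(X)$ into $J(Y)$.
\item[(J3)] If $X=\bigoplus X_i$, then $J(X)$ is homogeneous for the degree in each $X_i$.
\item[(J4)] $J(X)$ is stable under all the derivations $d_{f,b}$.
\item[(J5)] $V\otimes J(X)$ is stable under $\widetilde\Phi$.
\end{itemize}
We denote by $H(X)$ the Hopf algebra $T(\widehat X)/J(X)$. We say that $J$ is of Lie type if each $J(X)$ is generated
by Lie polynomials in the letters. We say that $(\Phi,J)$ is nondegenerate if $\Phi$ is bijective and
(J4), (J5) also hold with $\Phi^{-1}$ in place of $\Phi$.
\end{defi}

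\begin{remark}\begin{enumerate}
\item If $Y\subseteq X$, then (J2), applied to a retraction, shows that $H(Y)\subseteq H(X)$.
\item In characteristic zero every system is of Lie type, by the Cartier-Milnor-Moore theorem.
\item If $\Phi=\id$, then (J5) is trivial and (J4) follows from (J2) and (J3). Indeed, the derivation induced by
$g\in\mathrm{End}(X)$ is obtained by applying the diagonal $X\longrightarrow X\oplus X$, taking the part of degree one
in the second summand, and applying $(\id,g)$. In particular, $(\id,J)$ is always nondegenerate.
\end{enumerate}\end{remark}

\begin{example}\label{ex:systems}\begin{enumerate}
\item Let $\Phi=\id$. Take any set of Lie polynomials in letters $y_i\delta_a$, each one multilinear in
variables $y_1,\ldots,y_n$ with $n\geq 2$. Their values for $y_i\in X$ generate a system of relations.
In particular, any subspace $W\subseteq V\otimes V$ gives a system $J^W$, generated by the elements
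$\sum [y\delta_a,z\delta_b]$ with $\sum a\otimes b\in W$.
\item For any twist, the commutator ideals form a system $J^\com$, with $H(X)=S(\widehat X)$. Here (J5) holds because
$\widetilde\Phi$ commutes with permutations of the letters. If $\Phi$ is bijective, $(\Phi,J^\com)$ is nondegenerate.
\item Let $\Phi=\id$ and $\mathrm{char}(\K)=p>0$. The commutators and the powers $h^p$, $h\in\widehat X$,
generate a system $J^\res$, for which $H(X)$ is the truncated symmetric algebra.
\end{enumerate}\end{example}

From now on, $J$ is a system of relations.

\subsection{Guin-Oudom extension of the products}

A \emph{$V$-magma} is a vector space $A$ with bilinear products $\bullet_a$ depending linearly on $a\in V$.
We recall the construction of Guin and Oudom \cite{OG}, in the noncommutative form used in \cite{ELM}.
For a letter $h=y\delta_b$, let $d_h$ be the derivation $d_{f,b}$ with $f(x\delta_c)=x\bullet_c y$, and put
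$\rho_h(u)=uh+d_h(u)$ for $u\in T(\widehat A)$. The map
\[h_1\cdots h_n\longmapsto \rho_{h_n}\cdots\rho_{h_1}(1)=h_1\cdots h_n+\mbox{shorter words}\]
is bijective. It is a coalgebra morphism, as each $\rho_h$ is a coderivation. Transporting the concatenation along it,
we obtain a bialgebra $(T(\widehat A),\star,\Delta)$, freely generated by $\widehat A$, in which
$u\star h=uh+d_h(u)$.

This free algebra acts on $A$ by $x\tl y\delta_b=x\bullet_b y$, and on $T(\widehat A)$ by $u\tl h=d_h(u)$.
Writing $w$ as a combination of $\star$-products of letters, we obtain by induction, for $u,v,w\in T(\widehat A)$,
\begin{align}
\label{eq:GO} (uv)\tl w&=\sum (u\tl w^{(1)})(v\tl w^{(2)}),& u\star w&=\sum (u\tl w^{(1)})\,w^{(2)}.
\end{align}
Moreover $1\tl w=\varepsilon(w)1$. For $x\in A$ or $x\in\widehat A$, and for any letter $h$,
\begin{equation}\label{eq:rec}
x\tl (wh)=(x\tl w)\tl h-x\tl d_h(w).
\end{equation}
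All these operations commute with morphisms of $V$-magmas.

\begin{lemma}\label{lem:twist}
If $\widetilde\Phi(a\otimes w)=\sum a'\otimes w'$, then $(x\delta_a)\tl w=\sum (x\tl w')\delta_{a'}$ for all $x\in A$.
\end{lemma}

\begin{proof} This is clear for $w=1$. Assume it in length $n$, and consider a word $wh$ of length $n+1$.
Expand both sides by (\ref{eq:rec}) and use the induction hypothesis on the left.
Each side has one term where $h$ acts on $x\tl w$, and one term where $h$ acts on the $k$-th letter of $w$,
for $1\leq k\leq n$. In the first term, the operator applied to the types is $\Phi^{(n+1)}$ on both sides.
In the $k$-th term, it is $\Phi^{(n)}\Phi_{k,n+1}$ on the left and $\Phi_{k,n+1}\Phi^{(n+1)}$ on the right.
Write $\Phi^{(n)}=\Phi_{0k}\Psi$, where $\Psi$ does not involve the factors $k$ and $n+1$. By (\ref{eq:twist}),
\[\Phi_{k,n+1}\Phi^{(n+1)}=\Phi_{k,n+1}\Phi_{0,n+1}\Phi_{0k}\Psi=\Phi_{0k}\Phi_{k,n+1}\Psi=\Phi^{(n)}\Phi_{k,n+1}.\]
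So the two sides agree. \end{proof}

\begin{lemma}\label{lem:kill}
Let $Y$ be a subspace of a $V$-magma $A$ such that $Y\tl J(A)=0$. For any $u\in T(\widehat Y)$,
we have $u\tl J(A)=0$ and $u\star J(A)\subseteq J(A)$.
\end{lemma}

\begin{proof} By Lemma \ref{lem:twist} and (J5), $\widehat Y\tl J(A)=0$. As $J(A)$ is a coideal, the first formula of
(\ref{eq:GO}) gives $u\tl J(A)=0$ by induction on the length of $u$. The second formula then gives
$u\star J(A)\subseteq J(A)$. \end{proof}

\begin{defi}
A $J$-algebra is a $V$-magma $A$ such that $A\tl J(A)=0$.
\end{defi}

\begin{prop}\label{prop:hopf} Let $A$ be a $V$-magma.
\begin{enumerate}
\item Let $G$ be a set of elements, homogeneous for the length, which generates the ideal $J(A)$.
If $A\tl G=0$, then $A$ is a $J$-algebra.
\item If $A$ is a $J$-algebra, then $\star$ induces a product on $H(A)$. The bialgebra
$\h(A)=(H(A),\star,\Delta)$ acts on $A$ and on $H(A)$ by $\tl$.
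\end{enumerate}
\end{prop}

\begin{proof} 1. Let $J_n$ be the part of length $n$ of $J(A)$, and assume that $A\tl J_k=0$ for $k<n$.
The space $J_n$ is spanned by elements of $G$ and by products $rh$ and $hr$, with $r\in J_{n-1}$ and $h$ a letter.
By (\ref{eq:rec}) and (J4), $x\tl (rh)=0$ for $x\in A$. By (\ref{eq:GO}), $h\star r=hr+s$, where $s$ is the sum of the terms
$(h\tl r^{(1)})r^{(2)}$ with $r^{(1)}$ of positive length. As $J(A)$ is a coideal, we can assume that in each term
$r^{(1)}$ or $r^{(2)}$ lies in $J(A)$. In the first case the term is zero, by Lemma \ref{lem:twist} and (J5).
In the second case it lies in $J_k$ with $k<n$. Hence $x\tl (hr)=(x\tl h)\tl r-x\tl s=0$.

2. By (J4), $J(A)$ is a right ideal for $\star$ and is stable under $\tl$.
By Lemma \ref{lem:kill}, it is a left ideal for $\star$ and acts by zero on $T(\widehat A)$. \end{proof}

If $A$ is graded, $\h(A)$ is a connected graded Hopf algebra. A subalgebra $A'$ of $A$ gives a subbialgebra
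$\h(A')$ of $\h(A)$.

\begin{example}\label{ex:algebras} We identify the algebras for the systems of Example \ref{ex:systems}.
By (\ref{eq:rec}),
\begin{equation}\label{eq:assoc}
x\tl (y\delta_a\,z\delta_b)=(x\bullet_a y)\bullet_b z-\sum x\bullet_{a'}(y\bullet_{b'}z).
\end{equation}
\begin{enumerate}
\item $J^W$-algebras are defined by $\sum P_{a,b}=0$ for all $\sum a\otimes b\in W$. For $W=V\otimes V$, they are the
multiple pre-Lie algebras. If $W$ is spanned by the tensors $a\otimes a$, they are the linearly compatible pre-Lie algebras.
\item $J^\com$-algebras are those for which (\ref{eq:assoc}) is symmetric in $y\delta_a$ and $z\delta_b$.
We call them \emph{$\Phi$-prelie algebras}. They are the opposites of the algebras attached to $\Phi\tau$ in \cite{Foissy2}.
\item Let $V=\K$, $\Phi=\id$, and let $A$ be a pre-Lie algebra in characteristic $p$. On $S(A)$, the operator $\rho_y$
is the sum of a derivation and of a multiplication, so Jacobson's formula gives $y^{\star p}=y^p+d_y^{p-1}(y)$.
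Hence $J^\res$-algebras are the pre-Lie algebras in which the $p$-th power of the right multiplication by $y$ is the
right multiplication by $d_y^{p-1}(y)$. These are Dzhumadil'daev's restricted pre-Lie algebras \cite{Dzhu,Cesaro}.
\end{enumerate}\end{example}

\subsection{Free algebras}

Let $D$ be a space of decorations, concentrated in positive weights; an ungraded space is placed in weight one.
If $X$ is graded, so is $H(X)$ by (J3), and its part of weight $n$ only involves the weights $\leq n$ of $X$.
So the equation
\[\g_D=D\otimes H(\g_D)\]
defines a graded space $\g_D$, by induction on the weight. We write $B_e(u)$ for $e\otimes u$, and we identify $e$ with $B_e(1)$.
One should see $B_e(y_1\delta_{a_1}\cdots y_n\delta_{a_n})$ as a tree with root $e$ and ordered branches $y_i$,
attached by edges of types $a_i$. For $h=y\delta_b$, we put
\begin{equation}\label{eq:product}
B_e(u)\bullet_b y=B_e(uh+d_h(u)).
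\end{equation}
This is a definition by induction on the weight of $B_e(u)$. Indeed, $d_h(u)$ only involves products whose left factor
has a smaller weight, and it is well defined in $H(\g_D)$ by (J4). If $\Phi=\id$, then $x\bullet_b y$ is the sum of the graftings
of $y$ as a last branch of type $b$ on the vertices of $x$.

\begin{theo}\label{theo:free}
The $V$-magma $\g_D$ is the free $J$-algebra generated by $D$. It is also the free $\h(\g_D)$-module generated by $D$,
and $B_e(u)\tl w=B_e(u\star w)$ for all $u,w\in\h(\g_D)$.
\end{theo}

\begin{proof} We also write $B_e(u)$ for $u\in T(\widehat{\g_D})$. The formula $B_e(u)\tl w=B_e(u\star w)$ holds when $w$ is a letter,
by (\ref{eq:product}), hence for all $w\in T(\widehat{\g_D})$. Assume that $J(\g_D)$ kills the elements of weight $<n$, and let $B_e(u)$ have
weight $n$. Lemma \ref{lem:kill} gives $u\star J(\g_D)\subseteq J(\g_D)$, so $B_e(u)\tl J(\g_D)=0$.
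By induction, $\g_D$ is a $J$-algebra. As $e\tl u=B_e(u)$, it is the free module on $D$.

Let $A$ be a $J$-algebra and let $\phi_0:D\longrightarrow A$ be linear. A morphism $\phi$ extending $\phi_0$ must satisfy
\[\phi(B_e(u))=\phi_0(e)\tl H(\phi)(u),\]
and this formula defines a unique linear map, by induction on the weight. Let $h=y\delta_b$, and assume that
$\phi(x\bullet_c y)=\phi(x)\bullet_c\phi(y)$ for all $c$ and all $x$ of smaller weight than $B_e(u)$. Then
\[\phi(B_e(u)\bullet_b y)=\phi_0(e)\tl H(\phi)(uh+d_h(u))=\phi_0(e)\tl\big(H(\phi)(u)\star \phi(y)\delta_b\big)
=\phi(B_e(u))\bullet_b\phi(y).\]
So $\phi$ is a morphism. \end{proof}

\begin{cor}\label{cor:criterion}
Let $A$ be a $J$-algebra, graded in positive weights, and let $E$ be a graded subspace of $A$. Then $E$ freely generates $A$
as a $J$-algebra if, and only if, it freely generates $A$ as an $\h(A)$-module.
\end{cor}

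\begin{proof} One direction is Theorem \ref{theo:free}. Conversely, assume that $E\otimes H(A)\longrightarrow A$ is bijective.
The morphism $\phi:\g_E=E\otimes H(\g_E)\longrightarrow A$ is the composite of this map with $\id\otimes H(\phi)$.
If $\phi$ is bijective in weights $<n$, so is $H(\phi)$, and then $\phi$ is bijective in weight $n$. \end{proof}

\subsection{Enumeration}

Assume here that $\K$ has characteristic zero and that $\dim(V)=N$ is finite. Let $h(t)$ and $f(t)$ be the exponential
generating series of the multilinear parts of $H(\K^n)$ and of $\g_{\K^n}$. By construction, $f=t\,h(f)$.

\begin{example} For linearly compatible pre-Lie algebras, the relations of $H(X)$ are $S^2(V)\otimes\Lambda^2(X)$.
Its quadratic dual is the Segre product $\bigoplus_n S^n(V^*)\otimes\Lambda^n(X^*)$, and a Segre product of Koszul algebras
is Koszul \cite[Chapter 3]{PP}. Hence
\[\frac{1}{h(t)}=\sum_{n\geq 0}\binom{n+N-1}{n}\frac{(-t)^n}{n!}.\]
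For $N=2$, we get $h(t)=e^t/(1-t)$, and the operad has dimensions $1,4,39,616,13505,\ldots$
These numbers also follow from the Koszulness theorem of \cite{Strohmayer}.
The operad of multiple pre-Lie algebras with two types is smaller: its dimensions are $1,4,36,512,10000,\ldots$
\end{example}

\section{Structure of the products}

\subsection{Reminders on connected graded algebras}

Let $R$ be a connected graded Hopf algebra, $R_0$ a graded Hopf subalgebra, and $M$, $M'$ graded $R$-modules
concentrated in nonnegative weights. We use three classical facts.
\begin{itemize}
\item[(F1)] \cite[Theorem 4.4]{MM}. Put $\overline R=R/R_0^+R$. There is a graded isomorphism
$R_0\otimes\overline R\longrightarrow R$ of left $R_0$-modules and right $\overline R$-comodules.
So $R$ is a free left $R_0$-module. Symmetrically, it is a free right $R_0$-module, on any graded complement of $RR_0^+$.
\item[(F2)] \cite[Chapter 1]{PP}. The module $M$ is graded free if, and only if, $\Tor_1^R(M,\K)=0$.
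The algebra $R$ is free if, and only if, $\Tor_2^R(\K,\K)=0$. The minimal resolution of $\K$ shows that
$\Tor_2^R(M,\K)$ is a graded subquotient of $M\otimes\Tor_2^R(\K,\K)$.
\item[(F3)] If $M$ is free, so is $M'\otimes M$ with the diagonal action.
\end{itemize}

\subsection{Restriction of the types}

Let $U$ be a subspace of $V$ such that $\Phi(U\otimes U)\subseteq U\otimes U$. We put
\[J_U(X)=J(X)\cap T(X\otimes U).\]
This is the kernel of the Hopf algebra morphism $T(X\otimes U)\longrightarrow H(X)$, so it satisfies (J1),
and it inherits (J2)--(J5) from $J$. Hence $J_U$ is a system of relations for the types $U$, and its quotient $H_U(X)$ is a
Hopf subalgebra of $H(X)$. Any $J$-algebra $A$ is a $J_U$-algebra for the products $\bullet_u$, $u\in U$,
and the corresponding bialgebra $\h_U(A)$ is a subbialgebra of $\h(A)$.

\begin{theo}\label{theo:restriction}
Let $Q$ be a complement in $H(\g_D)$ of the left ideal $H(\g_D)(\g_D\otimes U)$, homogeneous for the weight and the length.
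As a $J_U$-algebra, $\g_D$ is freely generated by $D\otimes Q$.
\end{theo}

\begin{proof} By (F1), the concatenation $Q\otimes H_U(\g_D)\longrightarrow H(\g_D)$ is bijective.
By (\ref{eq:GO}), $q\star u$ is equal to $qu$ up to shorter terms, so the map $q\otimes u\longmapsto q\star u$ is also bijective.
As $B_e(q)\tl u=B_e(q\star u)$, the space $D\otimes Q$ freely generates $\g_D$ as an $\h_U(\g_D)$-module.
We conclude with Corollary \ref{cor:criterion}, applied to $J_U$. \end{proof}

The generators are thus defined by a condition at the root only, as in \cite[Corollary 3.2]{Foissy1} and \cite[Theorem 1]{DF}.

\subsection{Pre-Lie products and Connes-Kreimer Hopf algebras}

\begin{cor}\label{cor:prelie}
Let $J$ be of Lie type.
\begin{enumerate}
\item If $U$ is as above and the elements of $X\otimes U$ commute in $H(X)$ for all $X$, then $\g_D$ is a free
$\Phi_{|U\otimes U}$-prelie algebra.
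\item Let $\lambda\in V$ be nonzero, such that $\bullet_\lambda$ is pre-Lie on all $J$-algebras.
Then $(\g_D,\bullet_\lambda)$ is a free pre-Lie algebra, generated by any graded space $D\otimes Q$ given by
Theorem \ref{theo:restriction} for $U=\K\lambda$.
\item If moreover $\mathrm{char}(\K)=0$ and $D$, $V$ are finite-dimensional, the graded dual of the enveloping algebra of
$(\g_D,\bullet_\lambda)$ is isomorphic to the Connes-Kreimer Hopf algebra of non-typed trees decorated by a homogeneous basis
of $D\otimes Q$.
\end{enumerate}
\end{cor}

\begin{proof} 1. The Hopf algebra $H(X)$ is the enveloping algebra of a Lie algebra, which contains $X\otimes U$ as an abelian
subalgebra. By the Poincar\'e-Birkhoff-Witt theorem, $H_U(X)=S(X\otimes U)$. So $J_U=J^\com$, and Theorem \ref{theo:restriction} applies.

2. Write $\Phi(\lambda\otimes\lambda)-\lambda\otimes\lambda=\sum a\otimes b$. In the free $J$-algebra on $x,y,z$,
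\[(x\bullet_\lambda y)\bullet_\lambda z-x\bullet_\lambda(y\bullet_\lambda z)
=B_x(y\delta_\lambda\,z\delta_\lambda)+\sum B_x\big((y\bullet_b z)\delta_a\big).\]
This must be symmetric in $y$ and $z$. The terms of length one give $\Phi(\lambda\otimes\lambda)=\lambda\otimes\lambda$.
The terms of length two show that $y\delta_\lambda$ and $z\delta_\lambda$ commute. So the first point applies to $U=\K\lambda$.

3. The graded dual of the enveloping algebra of a free pre-Lie algebra is the Connes-Kreimer Hopf algebra of trees
decorated by its generators \cite{CK,CL,OG}. \end{proof}

\begin{example}\begin{enumerate}
\item For $J^\com$, we can take $Q=S(\g_D\otimes V')$, where $V'$ is a complement of $U$. For $U=\K\lambda$ and
$\mathrm{char}(\K)=0$, we recover the freeness theorems of \cite{Foissy1,Foissy2}.
\item For $J^W$, the conclusion holds for every nonzero $\lambda$ with $\lambda\otimes\lambda\in W$, whatever the rest of $W$.
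In particular, a free linearly compatible pre-Lie algebra is a free pre-Lie algebra for each of its nonzero products.
\end{enumerate}\end{example}

\begin{remark}
The coideal condition in (J1) cannot be dropped. For $V=\K$ and $\Phi=\id$, the ideal of all words of length $\geq 2$ satisfies the
other conditions. It defines associative algebras, and the free ones are not free pre-Lie algebras.
\end{remark}

\section{Subalgebras of free algebras}

\subsection{Reduction to the Hopf algebra}

\begin{lemma}\label{lem:sub}
Let $R$ be a connected graded Hopf algebra which is a free algebra, and let $R_0$ be a graded Hopf subalgebra.
Then $R_0$ is a free algebra. If $F$ is a graded free $R$-module in positive weights, any graded $R_0$-submodule $M$ of $F$ is free.
\end{lemma}

\begin{proof} The $R$-module $\K$ has a free resolution of length one. By (F1), it is also a free resolution over $R_0$,
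so $\Tor_2^{R_0}(\K,\K)=0$. As $F$ is free over $R_0$, (F2) gives $\Tor_1^{R_0}(M,\K)=\Tor_2^{R_0}(F/M,\K)=0$. \end{proof}

\begin{lemma}\label{lem:ideal}
Let $I$ be a right ideal of $\h(\g_D)$, and let $A$ be the subalgebra of $\g_{D\oplus\K z}$ generated by $D$ and $B_z(I)$.
If $A$ is a free $J$-algebra, then $I$ is a projective $\h(\g_D)$-module.
\end{lemma}

\begin{proof} By Theorem \ref{theo:free}, $A$ is generated by $D$ and $B_z(I)$ as an $\h(A)$-module.
Separating the trees according to their root, we see that $N=B_z(I)\tl\h(A)$ is a direct summand of $A$.
If $A$ is a free $J$-algebra, it is a free $\h(A)$-module, so $N$ is projective.
Grade everything by the degree in $z$. Then $\h(A)=\h(\g_D)\oplus\mathfrak z$, where $\mathfrak z$ is the ideal of
elements of positive degree, and $N=B_z(I)\oplus (N\tl\mathfrak z)$. Hence $I\cong N/(N\tl\mathfrak z)$ is projective over
$\h(A)/\mathfrak z=\h(\g_D)$. \end{proof}

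\begin{theo}\label{theo:NS}
The $J$-algebras form a Nielsen-Schreier variety if, and only if, $\h(\g_D)$ is a free associative algebra for all $D$.
\end{theo}

\begin{proof} $\Longrightarrow$. By Lemma \ref{lem:ideal}, $I=\h(\g_D)^+$ is projective, so
$\Tor_2(\K,\K)=\Tor_1(I,\K)=0$.

$\Longleftarrow$. Let $A$ be a graded subalgebra of $\g_D$. Then $\h(A)$ is a graded Hopf subalgebra of $\h(\g_D)$, and $A$ is an
$\h(A)$-submodule of the free $\h(\g_D)$-module $\g_D$. By Lemma \ref{lem:sub}, it is a free module.
By Corollary \ref{cor:criterion}, it is a free $J$-algebra on a graded subspace.

Now let $A$ be any subalgebra. The components of highest weight of its elements span a graded subalgebra $\mathrm{gr}(A)$,
which is freely generated by a graded subspace $E$. Lift a homogeneous basis of $E$ to $A$. The resulting morphism
$\g_E\longrightarrow A$ respects the weight filtrations and induces the isomorphism $\g_E\longrightarrow\mathrm{gr}(A)$.
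So it is bijective. \end{proof}

\begin{remark}
Dotsenko and Umirbaev conjecture that, in characteristic zero, a variety is Nielsen-Schreier as soon as the universal multiplicative
enveloping algebras of its free algebras are free; see \cite[Conjecture 4.8]{DU} and \cite{DZ}. This is true for $J$-algebras.
Indeed, this enveloping algebra is the part of degree one in $z$ of $\g_{D\oplus\K z}$, with substitution in $z$ as a product.
The trees with root $z$ span a subalgebra isomorphic to $\h(\g_D)$, and the other trees span an ideal.
So $\h(\g_D)$ is a retract of it, and inherits the vanishing of $\Tor_2(\K,\K)$.
\end{remark}

The next lemma is our tool for proving that $\h(\g_D)$ is free.

\begin{lemma}\label{lem:key}
Let $R$ be a connected graded Hopf algebra, and let $R_0$ be a graded Hopf subalgebra which is a free algebra.
Assume that $N=R^+/R_0^+R$ has a filtration $N=N_1\supseteq N_2\supseteq\cdots$ by graded submodules, such that $N_k$ is concentrated
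in weights $\geq k$ and $N_k/N_{k+1}$ embeds in a graded free $R$-module concentrated in positive weights.
Then $R$ is a free algebra.
\end{lemma}

\begin{proof} Otherwise, let $n$ be the smallest weight in which $\Tor_2^R(\K,\K)\neq 0$.
Let $M$ be a graded submodule of a free module $F$ concentrated in positive weights.
By (F2), $\Tor_1^R(M,\K)=\Tor_2^R(F/M,\K)$ is zero in weight $n$. This applies to each $N_k/N_{k+1}$.
Moreover, $\Tor_1^R(N_{n+1},\K)$ is zero in weight $n$. By descending induction, so is $\Tor_1^R(N,\K)$.
The extension $0\to N\to \K\otimes_{R_0}R\to\K\to 0$ gives an exact sequence
\[\Tor_2^R(\K\otimes_{R_0}R,\K)\longrightarrow \Tor_2^R(\K,\K)\longrightarrow\Tor_1^R(N,\K).\]
By (F1), its first term is $\Tor_2^{R_0}(\K,\K)=0$. So the middle term is zero in weight $n$, a contradiction. \end{proof}

\subsection{The algebra of constants}

Let $\eta X$ be a second copy of $X$. We denote by $H'(X)$ the part of $H(X\oplus\eta X)$ of degree one in $\eta X$.
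The map $x\longmapsto x+\eta x$ induces a morphism $H(X)\longrightarrow H(X\oplus\eta X)$. Its part of degree one is a derivation
\[\partial:H(X)\longrightarrow H'(X),\qquad \partial(x\delta_a)=(\eta x)\delta_a.\]

\begin{defi}
The algebra of constants is $C(X)=\Ker(\partial)$.
\end{defi}

Only the words modulo $J$ enter this definition; no trees are involved.

\begin{lemma}\label{lem:constants}
The algebra $C(X)$ is a Hopf subalgebra of $H(X)$, killed by all the derivations $d_{f,b}$.
If $A$ is a $J$-algebra, then $c\star u=cu$ for all $c\in C(A)$ and $u\in H(A)$.
\end{lemma}

\begin{proof} We have $\Delta\partial=(\partial\otimes\id+\id\otimes\partial)\Delta$, and the two terms take their values in the
distinct summands $H'(X)\otimes H(X)$ and $H(X)\otimes H'(X)$. So the subalgebra $C(X)$, which is homogeneous for the length, is a
subcoalgebra, hence a Hopf subalgebra.
Let $f'$ act as $f$ on the copy $\eta X$ and by zero on $X$. Then $d_{f,b}$ is the composite of $\partial$, of $d_{f',b}$, and of the map
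induced by $(\id,\id):X\oplus\eta X\longrightarrow X$. So it kills $C(X)$. Hence $c\tl u=\varepsilon(u)c$, and (\ref{eq:GO})
gives $c\star u=cu$. \end{proof}

In the rest of this paragraph, we write $\g$, $H$, $H'$, $C$, $\h$ for $\g_D$, $H(\g)$, $H'(\g)$, $C(\g)$, $\h(\g)$.
We let a letter $h\in\widehat\g$ act on $H(\g\oplus\eta\g)$ by the derivation which is $d_h$ on both copies of $\widehat\g$.
By (J4) and the proof of Lemma \ref{lem:kill}, this defines an action $\tl$ of $\h$, which preserves $H'$.

\begin{lemma}\label{lem:freemodule}
If $(\Phi,J)$ is nondegenerate, $H'$ is a graded free $\h$-module concentrated in positive weights.
\end{lemma}

\begin{proof} Let $\dot T$, $\dot J$, $\dot H$ be the parts of degree one in $\eta$ of the tensor algebra, of $J$ and of $H$,
evaluated on $\g\oplus\K\eta$. A word of $\dot T$ has exactly one letter $\eta\delta_a$, which we call marked.
By (J2) and (J3), replacing $\eta$ by $\eta x$ identifies $H'$ with $\dot H\otimes\g=\dot H\otimes D\otimes H$.
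We prove that the module morphism
\[\mu:\dot H\otimes D\otimes\h\longrightarrow \dot H\otimes D\otimes H,\qquad m\otimes e\otimes u\longmapsto (m\otimes B_e(1))\tl u,\]
is bijective. Filter both sides by the length of the last factor. By (\ref{eq:product}), a letter $y\delta_b$ sends $m\otimes B_e(v)$ to
$\sum m'\otimes B_e(v\,y\delta_{b'})$, up to terms in which the length of $v$ is unchanged. Here $\sum m'\otimes b'$ is obtained by
applying $\Phi$ to the marked type of $m$ and to $b$. So $\mu$ is filtered, and its associated graded map is induced by
$\widetilde\Phi$, acting on the marked type of $m$ and on the word $u$.

It remains to see that $\widetilde\Phi^{-1}$, acting in the same way on $\dot T\otimes T(\widehat\g)$, passes to the quotient
$\dot H\otimes H$. It preserves $\dot T\otimes J(\g)$, by (J5) for $\Phi^{-1}$.
Apply (J4) for $\Phi^{-1}$ to the maps $f(x\delta_c)=\varphi(c)\pi(x)$, where $\varphi\in V^*$ and $\pi$ is the projection onto $\K\eta$.
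This shows that $\Phi^{-1}$ preserves $\dot J\otimes V$, so $\widetilde\Phi^{-1}$ preserves $\dot J\otimes T(\widehat\g)$. \end{proof}

\begin{theo}\label{theo:constants}
If $J$-algebras form a Nielsen-Schreier variety, then $C(X)$ is a free associative algebra for all $X$.
If $(\Phi,J)$ is nondegenerate, the converse holds.
\end{theo}

\begin{proof} By Lemma \ref{lem:constants}, $C(X)\subseteq C(\g_X)$ is a graded Hopf subalgebra of $\h(\g_X)$, on which $\star$ is the
concatenation. So the first assertion follows from Theorem \ref{theo:NS} and Lemma \ref{lem:sub}.

For the converse, we apply Lemma \ref{lem:key} to $R=\h$ and $R_0=C$. Put $\overline H=H/C^+H$.
By Lemma \ref{lem:constants}, this is also $\h/(C^+\star\h)$. As $u\star h=uh+d_h(u)$, the spaces $\overline H_{\geq k}$ of elements of
length $\geq k$ are submodules for $\star$. Their successive quotients are the homogeneous parts $\overline H_k$, with the action $\tl$.
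So it suffices to embed $(\overline H{}^+,\tl)$ in a free module concentrated in positive weights.

Let $\sigma$ be the antipode of $H$, and consider the logarithmic derivative
\[\theta:H\longrightarrow H',\qquad \theta(u)=\sum\sigma(u^{(1)})\,\partial(u^{(2)}).\]
Then $\partial(u)=\sum u^{(1)}\theta(u^{(2)})$. For $c\in C$ we have $\partial(cu)=c\,\partial(u)$ and $\Delta(c)\in C\otimes C$, so
$\theta(cu)=\varepsilon(c)\theta(u)$. Hence $\theta$ is defined on the coalgebra $\overline H$, and we can put
\[\Theta=(\id\otimes\theta)\circ\Delta:\overline H\longrightarrow\overline H\otimes H'.\]
Letters act by derivations and coderivations which commute with $\partial$ and $\sigma$, so $\Theta$ is a morphism of graded
$\h$-modules for $\tl$. Its target is free and concentrated in positive weights, by Lemma \ref{lem:freemodule} and (F3).

Let $\kappa:C\otimes\overline H\longrightarrow H$ be an isomorphism as in (F1), and put $s(v)=\kappa(1\otimes v)$.
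As $s$ is a morphism of right $\overline H$-comodules, and as $\theta$ factors through $\overline H$,
\[\partial(s(v))=\sum s(v^{(1)})\,\theta(v^{(2)}).\]
If $\Theta(v)=0$, we obtain $s(v)\in C=\kappa(C\otimes 1)$, so $v$ is a scalar. Therefore $\Theta$ is injective on $\overline H{}^+$.
By Lemma \ref{lem:key}, $\h$ is free, and we conclude with Theorem \ref{theo:NS}. \end{proof}

\subsection{The role of the characteristic}

\begin{cor}\label{cor:char}\begin{enumerate}
\item If $\mathrm{char}(\K)=0$ and $(\Phi,J)$ is nondegenerate, then $J$-algebras form a Nielsen-Schreier variety.
If $\Phi=\id$, then for any $U\subseteq V$, every subspace of $\g_D$ stable under the products $\bullet_u$, $u\in U$,
is a free $J_U$-algebra.
\item Let $\mathrm{char}(\K)=p>0$ and let $J$ be of Lie type. Assume that, for some $a\neq 0$, the letters of type $a$ commute in
every $H(X)$. Then $J$-algebras do not form a Nielsen-Schreier variety. This applies to pre-Lie, multiple pre-Lie,
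linearly compatible pre-Lie and $\Phi$-prelie algebras.
\item If $\mathrm{char}(\K)=p>0$, then $J^\res$-algebras form a Nielsen-Schreier variety. In particular, so do restricted pre-Lie algebras.
\end{enumerate}\end{cor}

\begin{proof} 1. If $u$ has length $n$, the map induced by $(\id,\id)$ sends $\partial(u)$ to $nu$. So $C(X)=\K$.
For the second assertion, apply the first one to $J_U$ and use Theorem \ref{theo:restriction}.

2. Let $X$ have basis $x,y$. The elements $(x\delta_a)^p$ and $(y\delta_a)^p$ are primitive constants.
By the Poincar\'e-Birkhoff-Witt theorem, they generate a commutative polynomial algebra in two variables, which is not a free associative
algebra. By Lemma \ref{lem:sub}, $C(X)$ is not free.

3. Here $\partial$ is the de Rham differential of the truncated symmetric algebra. All exponents are smaller than $p$, so $C(X)=\K$.
\end{proof}

For ordinary pre-Lie algebras, the first point is the theorem of Dotsenko and Umirbaev \cite{DU}, and the freeness of $\h(\g_D)$ is due
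to Foissy \cite{Foissy0} and Chapoton \cite{Chapoton}.

\begin{example}
Consider the free pre-Lie algebra on $x$ and $z$ in characteristic $p$, and put $y=x\bullet x$. The subalgebra generated by
\[x,\qquad B_z(x^p),\qquad B_z(y^p)\]
is not free. Indeed, it is the subalgebra of Lemma \ref{lem:ideal} for the right ideal $I$ of $\h(\g_{\K x})$ generated by the constants
$x^p$ and $y^p$. These two generators are minimal and satisfy $x^p\star y^p=y^p\star x^p$, so $I$ is not projective.
Three generators are needed, as subalgebras with two generators are free over any field \cite{KMU}.
\end{example}

\subsection{Degenerate twists}

\begin{theo}\label{theo:degenerate}
Let $V$ be finite-dimensional and let $\Phi$ be any twist. Then $\Phi$-prelie algebras form a Nielsen-Schreier variety if, and only if,
$\mathrm{char}(\K)=0$ and $\Ker(\Phi)\cap\tau(\Ker(\Phi))=0$.
\end{theo}

\begin{proof} $\Longrightarrow$. The characteristic is zero by Corollary \ref{cor:char}.
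Let $\sum a\otimes b\in\Ker(\Phi)\cap\tau(\Ker(\Phi))$, and let $x,y\in D$ be linearly independent, of weight one. In $\h(\g_D)$,
\[\sum (x\delta_a\star y\delta_b-y\delta_b\star x\delta_a)=\sum\big(d_{y\delta_b}(x\delta_a)-d_{x\delta_a}(y\delta_b)\big)=0.\]
As $\h(\g_D)$ is free, there is no relation between its elements of weight one. So $\sum a\otimes b=0$.

$\Longleftarrow$. We prove that $\h=\h(\g)$ is free, where $\g=\g_D$. By (F2), we can assume that $\K$ is algebraically closed.
Let $\mathcal L$ be the unital subalgebra of $\mathrm{End}(V)$ generated by the maps $a\longmapsto(\id\otimes\varphi)\Phi(a\otimes b)$,
for $b\in V$ and $\varphi\in V^*$. It is commutative by (\ref{eq:twist}), and $\Phi\in\mathcal L\otimes\mathrm{End}(V)$.
For a character $\chi$ of $\mathcal L$, put $\chi^*=(\chi\otimes\id)(\Phi)\in\mathrm{End}(V)$.
Applying $\chi$ to the first factor of the first equation of (\ref{eq:twist}), we obtain
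\begin{equation}\label{eq:chi}
(\chi^*\otimes\id)\circ\Phi=\Phi\circ(\chi^*\otimes\chi^*).
\end{equation}
In particular, $\Ker(\chi^*)$ is stable under $\mathcal L$.

\textit{First step.} Let $V_1$ be a nonzero $\mathcal L$-submodule of $V$. Among the characters having an eigenvector in $V_1$, choose $\chi$
such that $V_1\cap\Ker(\chi^*)$ has minimal dimension. Let us prove that this space is zero.
Otherwise, it contains an eigenvector $b$, of some character $\psi$. Let $a\in V_1$ be an eigenvector of character $\chi$.
Then $\Phi(a\otimes b)=a\otimes\chi^*(b)=0$. By hypothesis, $\Phi(b\otimes a)=b\otimes\psi^*(a)$ is nonzero.
For any $c\in V$, (\ref{eq:chi}) gives
\[\psi^*(a)\otimes\chi^*(c)=(\psi^*\otimes\id)\Phi(a\otimes c)=\Phi(\psi^*(a)\otimes\psi^*(c)),\]
so $\Ker(\psi^*)\subseteq\Ker(\chi^*)$. By minimality, these kernels have the same intersection with $V_1$, so $\psi^*(b)=0$.
Then $\Phi(b\otimes b)=0$, which contradicts the hypothesis.

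\textit{Second step.} For an $\mathcal L$-submodule $V_1$, consider the Hopf subalgebra $\h_{V_1}=(S(\g\otimes V_1),\star)$ of $\h$.
We prove that it is free, by induction on $\dim(V_1)$. This is clear for $V_1=0$. Otherwise, take $\chi$ as in the first step.
Decomposing $V_1$ into generalized eigenspaces, we find a submodule $V_2$ such that $V_1/V_2$ is a line of character $\chi$.
By (\ref{eq:GO}) and an induction on the length, $\h_{V_2}^+\star\h_{V_1}$ is the ideal of $S(\g\otimes V_1)$ generated by $\g\otimes V_2$.
So the quotient $\h_{V_1}/(\h_{V_2}^+\star\h_{V_1})$ is $S(M)$, where $M=\g\otimes(V_1/V_2)$.
Its filtration by the length has successive quotients $S^k(M)$, with the action $\tl$.

The module $M$ is a copy of $\g$, on which $y\delta_b$ acts by $x\longmapsto x\bullet_{\chi^*(b)}y$.
Let $\iota:S(\g\otimes V_1)\longrightarrow S(\widehat\g)$ be induced by $y\delta_b\longmapsto y\delta_{\chi^*(b)}$.
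By (\ref{eq:chi}), $\iota\circ d_h=d_{\iota(h)}\circ\iota$, so $\iota$ is a Hopf algebra morphism from $\h_{V_1}$ to $\h$.
It is injective by the first step, and $M$ is the pullback of $\g$ along $\iota$.
By Theorem \ref{theo:free} and (F1), $M$ is a free $\h_{V_1}$-module. In characteristic zero, $S^k(M)$ embeds in $M^{\otimes k}$,
which is free by (F3). As $\h_{V_2}$ is free by induction, Lemma \ref{lem:key} shows that $\h_{V_1}$ is free.

Taking $V_1=V$, we conclude with Theorem \ref{theo:NS}. \end{proof}

\begin{example}
Let $\Omega$ be a finite commutative semigroup, and let $V$ have basis $(v_s)_{s\in\Omega}$.
The twist $\Phi(v_s\otimes v_t)=v_{st}\otimes v_t$ gives family pre-Lie algebras \cite{MZ}. Assume that $\mathrm{char}(\K)=0$.
\begin{enumerate}
\item If $\Omega$ is a group, $\Phi$ is bijective and the variety is Nielsen-Schreier.
\item If $\Omega=\{0,1\}$ with the usual multiplication, $\Ker(\Phi)$ is spanned by $(v_1-v_0)\otimes v_0$.
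The twist is degenerate, but the variety is Nielsen-Schreier.
\item If $\Omega=\{0,1\}$ and all products are equal to $0$, then $\Phi$ kills $(v_1-v_0)\otimes(v_1-v_0)$.
The variety is not Nielsen-Schreier.
\end{enumerate}
\end{example}

\end{document}
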